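\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\CE}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sg}[1]{\langle #1\rangle}

\title[Half-transversality]{Brjuno-like functions for the quadratic family:\\
Half-transversality and a regularity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_t(x)=t-x^2$. The sum
\[
\J_\eta(t)=\sum_{k\ge 0}\frac{\sgn Df_t^k(t)}{|Df_t^k(t)|^{\eta}}
\]
is the value at the critical value of a solution of a \emph{twisted
cohomological equation} with exponent $\eta$. That $\J_1$ does not vanish is
the classical transversality of the quadratic family. In their work on
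fractional response, Baladi and Smania conjectured that, among the parameters
$t\le2$ where its series converges absolutely, $\J_{1/2}$ vanishes only at
$t=2$.

We prove this \emph{half-transversality} in the two cases where they use it:
at every Misiurewicz--Thurston parameter $t\neq2$, and at Lebesgue almost every
Collet--Eckmann parameter. The first proof is $2$-adic. The second uses a
dichotomy like that of Marmi and Smania, and a difference quotient of order
$\eta$ that removes the twist, up to
a regular remainder. It shows that for every $\eta\in(0,1)$ the function
$\J_\eta$ has approximate H\"older exponent exactly $\eta$ almost everywhere.
For the remaining null set of parameters the conjecture stays open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Twisted cohomological equations and transversality}
Consider the quadratic family $f_t(x)=t-x^2$, with $t\in(1,2]$, and let
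\[
c_k(t)=f_t^k(0),\qquad D_k(t)=Df_t^k(c_1(t))=\prod_{j=1}^k(-2c_j(t)).
\]
For real $x\ne0$ and real $\eta$ write $\sg{x}^\eta=\sgn(x)|x|^\eta$. Given
$\eta>0$, the series
\begin{equation}\label{alpha}
\alpha_t(x)=\sum_{k\ge0}\sg{Df_t^k(x)}^{-\eta}
\end{equation}
solves, wherever it converges, the \emph{twisted cohomological equation}
\begin{equation}\label{tce}
-\sg{Df_t}^\eta=\alpha_t\circ f_t-\sg{Df_t}^\eta\,\alpha_t .
\end{equation}
Solutions of equations of this kind are called \emph{Brjuno-like functions} in
\cite{MS}. We study
\[
\J_\eta(t)=\alpha_t(c_1(t))=\sum_{k\ge0}\sg{D_k(t)}^{-\eta}.
\]
The parameter $t$ is \emph{$\eta$-summable} if this series converges
absolutely. For $\eta=1/2$ this is the condition of Nowicki and van Strien
\cite{NvS}.

For $\eta=1$ the sum compares the parameter derivative of the critical orbit
with its phase derivative. It never vanishes at a $1$-summable parameter, by
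work of Tsujii \cite{T2}, Levin \cite{L} and Avila \cite{A}. This is closely
tied to the monotonicity of entropy; see also Levin, Shen and van Strien
\cite{LSS}. These proofs use the holomorphic structure of the family.

\subsection{Fractional response and half-transversality}
On suitable sets of Collet--Eckmann parameters the physical measure of $f_t$ is
H\"older in $t$ with every exponent below $1/2$, by Baladi, Benedicks and
Schnellmann \cite{BBS}. To understand this threshold, Baladi and Smania
\cite{BS} introduced fractional susceptibility functions, and found that
$\J_{1/2}$ multiplies the singular term at $z=1$. Their main theorem
\cite[Theorem C]{BS} concerns Misiurewicz--Thurston parameters. It gives a pole
at $z=1$ of the frozen susceptibility function, for generic observables,
\emph{provided that} $\J_{1/2}(t)\neq0$. The same factor appears in their
Conjecture A+, which concerns almost every parameter.

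At the Chebyshev parameter
\begin{equation}\label{cheb}
\J_\eta(2)=\frac{4^\eta-2}{4^\eta-1},
\end{equation}
so $\J_{1/2}(2)=0$. The main claim of \cite[Conjecture B]{BS}, supported there
by numerical experiments, is that \emph{$t=2$ is the only $1/2$-summable
parameter where $\J_{1/2}$ vanishes}. As far as we know, this was open both for
the Misiurewicz--Thurston parameters and for almost every parameter.

\subsection{Weierstrass-like functions and fractional derivatives}
Over an expanding map, a solution of a twisted equation is either as regular as
its data or irregular everywhere. Early forms of this dichotomy are due to
Kaplan, Mallet-Paret and Yorke \cite{KMY} and to Przytycki and Urba\'nski
\cite{PU}. Marmi and Smania \cite{MS} recently explained it, for nonlinear
maps, through a derivative whose order is the exponent of the twist. This
derivative satisfies a chain rule with a regular remainder, so it turns the
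twisted equation into an untwisted one. In particular, a solution whose
increments are $o(|h|^\eta)$ at a single point is regular.

We prove a similar dichotomy in the \emph{parameter} instead of the phase variable. The
results of \cite{MS} do not apply as they stand, because $f_t$ has a critical
point and $\J_\eta$ is defined on a set with empty interior. We use
difference quotients of order $\eta$, which resemble their Haar coefficients,
and prove the
chain rule that we need.

\subsection{Arithmetic proofs of transversality}
Gleason observed that transversality at superattracting parameters follows by
reduction modulo $2$ (see \cite{DH}). Epstein \cite{E} and Buff \cite{Bu}
developed this method, and valuations along preperiodic critical orbits are
studied by Goksel \cite{Go}. We use the same method for $\eta=1/2$. The leading
term now vanishes modulo $2$, as it must in view of \eqref{cheb}, and the proof
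depends on the next term.

\section{Main results}

\subsection{Half-transversality at Misiurewicz--Thurston parameters}
A parameter is \emph{Misiurewicz--Thurston} if some $c_k(t)$, $k\geq 1$,
belongs to a repelling cycle.

\begin{mainthm}[Preperiodic critical orbits]\label{MT}
If $t\in(1,2)$ is a Misiurewicz--Thurston parameter, then $\J_{1/2}(t)\ne0$.
\end{mainthm}

So the half-transversality hypothesis in \cite[Theorem C]{BS} is always
satisfied for $t\neq2$.

\subsection{Half-transversality at typical parameters}
Let $\CE\subset(1,2)$ be the set of \emph{Collet--Eckmann} parameters, those
for which $|D_k(t)|$ grows exponentially. They are $\eta$-summable for every
$\eta>0$. By Avila and Moreira \cite{AM1}, almost every $\eta$-summable
parameter in $(1,2)$ belongs to $\CE$.

\begin{mainthm}[Exact regularity and level sets]\label{typ}
Let $\eta\in(0,1)$. For Lebesgue almost every $t\in\CE$ the following holds.
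\begin{itemize}
\item[A.] For every $\delta>0$, the parameter $t$ is a density point of
\[
\{s\in\CE\colon |\J_\eta(s)-\J_\eta(t)|\le |s-t|^{\eta-\delta}\}.
\]
\item[B.] There is $\kappa>0$ such that
\[
\{s\in\CE\colon |\J_\eta(s)-\J_\eta(t)|\ge \kappa|s-t|^{\eta}\}
\]
has positive upper density at $t$.
\end{itemize}
Moreover
\begin{itemize}
\item[C.] Every level set of $\J_\eta$ in $\CE$ has Lebesgue measure zero. In
particular $\J_{1/2}(t)\ne0$ for almost every $1/2$-summable $t\in(1,2)$.
\end{itemize}
\end{mainthm}

\begin{remark}
We do not prove the whole conjecture. The zeros of $\J_{1/2}$ in $(1,2)$, if
there are any, form a null set of parameters with infinite critical orbit. We
also do not determine the sign of $\J_{1/2}$.
\end{remark}

\begin{remark}
Theorem \ref{MT} does not hold for all exponents near $1/2$. Let $q=q(t)$ be
the positive fixed point, and take $t_n\to2$ with $c_2<c_3<\dots<c_n=-q$. Then
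$|c_k|\ge q$ for every $k\ge1$ and $2q\to2$, so $\J_\eta(t_n)\to\J_\eta(2)$ for
each $\eta>0$. By \eqref{cheb} and the intermediate value theorem there are
$\eta_n\to1/2$ with $\J_{\eta_n}(t_n)=0$ for large $n$.
\end{remark}

\begin{remark}
For $\eta=1$ and a finite critical orbit, the holomorphic proofs show that
$\sum_k z^k/D_k$ has no zero in the unit disc. The analogous statement for
$\eta=1/2$ is false. Take the parameter $t=1.5436\ldots$ where $-c_2=c_3=q$, and
put $a=(2t)^{-1/2}$ and $b=(2q)^{-1/2}$. Then
\[
\sum_k\sg{D_k}^{-1/2}z^k=\frac{1+(b-a)z-2abz^2}{1+bz},
\]
which vanishes near $z=-0.958$.
\end{remark}

\subsection{Strategy of the proof}
Splitting the series at time $n$ gives
\begin{equation}\label{split}
\J_\eta(s)=\sum_{k<n}\sg{D_k(s)}^{-\eta}
+\sg{D_n(s)}^{-\eta}\,\alpha_s(c_{n+1}(s)).
\end{equation}
For suitable $n$, the map $s\mapsto c_{n+1}(s)$ sends a parameter interval of
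length about $1/|D_n(t)|$ onto an interval of definite size. A difference
quotient of order $\eta$ at that scale cancels the factor $\sg{D_n}^{-\eta}$.
What is left is the function $\alpha_t$ itself, plus an analytic remainder.
This is our chain rule.

It gives a dichotomy: either the increments of $\J_\eta$ at $t$ are not
$o(|s-t|^\eta)$, or $\alpha_t$ is analytic on an interval. The critical point
rules out the second alternative. Since the increments vanish on a level set,
Theorem \ref{typ}.C follows.

Theorem \ref{MT} is independent of this. There we solve \eqref{tce} along the
cycle and along the critical orbit. The equality $\J_{1/2}(t)=0$ says that the
two solutions match, and a $2$-adic valuation shows that they do not.

\subsection{Typical quadratic maps}
We use the following known results. There is a Borel set $\G\subset\CE$, of
full measure in $\CE$, such that every $t\in\G$ satisfies
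\begin{itemize}
\item[G1.] The map $f_t$ has an ergodic invariant probability $\mu_t$ that is
equivalent to Lebesgue measure on a forward invariant finite union $A_t$ of
compact intervals, with $0$ in its interior. The points whose orbit hits $0$
are dense in $A_t$. See \cite[Theorem 1.2]{AM3} and \cite{dMvS}.
\item[G2.] The orbit $(c_k(t))_k$ is equidistributed with respect to $\mu_t$
\cite[Theorem B]{AM2}.
\item[G3.] We have
$\lim_k\frac1k\log|D_k(t)|=\chi(t):=\int\log|Df_t|\,d\mu_t>0$
\cite[Corollary 1.1]{AM2}.
\item[G4.] We have $\J_1(t)\ne0$ \cite{L,A}.
\end{itemize}
By G1, G3 and Birkhoff's theorem, the series \eqref{alpha} converges at
Lebesgue almost every point of $A_t$.

We call a compact set $\Omega\subset\G$ \emph{uniform} if
$\chi\ge\chi_0>0$ on $\Omega$ and the limit in G3 is uniform on $\Omega$. By
Egorov's theorem, countably many uniform sets cover almost all of $\CE$. If
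$\Omega$ is uniform and $\delta>0$, then for all large $n$, all $s\in\Omega$
and all $k\ge0$,
\begin{equation}\label{unif}
\left|\frac{D_n(s)}{D_{n+k}(s)}\right|\le e^{\delta n-\chi_0k/2},
\qquad |c_{n}(s)|\ge e^{-\delta n}.
\end{equation}
The second bound holds because $|2c_n|=|D_n/D_{n-1}|$.

\subsection{Fractional derivatives in the parameter}
Fix $\eta\in(0,1)$ and $t\in\G$. When the parameter is omitted, it is $t$. Let
\[
S=\sum_{i\ge0}\frac1{|D_i|},\qquad
\Theta_n=\sum_{i=0}^{n-1}\frac{|D_i|}{|c_{i+1}|},\qquad
r_n=\frac1{16S\Theta_n}.
\]
Since $|c_{i+1}|=|D_{i+1}|/(2|D_i|)$, property G3 gives
\begin{equation}\label{theta}
\Theta_n=e^{\chi n+o(n)}.
\end{equation}
The last term of $\Theta_n$ is $|D_n|/(2c_n^2)$, so
\begin{equation}\label{thetalow}
\Theta_n\ge|D_n|/8 .
\end{equation}
Our difference quotient of order $\eta$ at the scale $r_n$ is
\[
\mathcal D_n^\eta(\zeta)=\sg{D_n}^{\eta}
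\big(\J_\eta(t+r_n\zeta)-\J_\eta(t)\big),\qquad \zeta\in(-1,1).
\]
If $t$ is a density point of a uniform set $\Omega$, then $t+r_n\zeta\in\Omega$
outside a set of $\zeta$ whose measure tends to zero. So it makes sense to
speak of the convergence in measure of these functions.

\begin{mainthm}[Chain rule]\label{chain}
Let $t$ be a density point of a uniform set $\Omega$. There are an infinite set
$\mathcal N\subset\mathbb N$, a compact interval $U\subset(-1,1)$, and real
analytic functions $X,g,H$ on $(-1,1)$ such that $X'$ and $g$ have no zeros,
$X(U)\subset\operatorname{int}A_t$, and
\[
\mathcal D_n^\eta+\alpha_t(c_{n+1})\longrightarrow g\cdot\alpha_t\circ X+H
\]
in measure on $U$, as $n\to\infty$ in $\mathcal N$.
\end{mainthm}

\begin{mainthm}[No regular solutions]\label{rigid}
Let $t\in\G$ and $\eta\in(0,1)$. There is no open interval in $A_t$ on which
$\alpha_t$ coincides almost everywhere with a real analytic function.
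\end{mainthm}

\section{Distortion and regular times}

In this section $t\in\G$ is fixed. The first lemma is a standard parameter
distortion estimate, as in \cite{BC,T1}. Note that $c_k(s)$ and $D_k(s)$ are
polynomials in $s$, and that $c_{k+1}'=1-2c_kc_k'$ gives
\begin{equation}\label{deriv}
c_{k+1}'(s)=D_k(s)\sum_{i=0}^k\frac1{D_i(s)}.
\end{equation}

\begin{lemma}\label{dist}
On the complex disc $|s-t|\le r_n$ we have $D_k(s)=D_k\,e^{\ell_k(s)}$ for
$0\le k\le n$, where $\ell_k$ is holomorphic, real for real $s$, and
\[
|\ell_k(s)|\le\frac{\Theta_k}{2\Theta_n}\le\frac12 .
\]
\end{lemma}

\begin{proof}
We have $\ell_0=0$. Suppose that the claim holds up to some $k<n$. By
\eqref{deriv}, $|c_{k+1}'(s)|\le4S|D_k|$ on the disc. So
$c_{k+1}(s)=c_{k+1}\cdot(1+e(s))$, where
\[
|e(s)|\le4Sr_n\frac{|D_k|}{|c_{k+1}|}
=\frac{\Theta_{k+1}-\Theta_k}{4\Theta_n}\le\frac14 .
\]
Put $\ell_{k+1}=\ell_k+\log(1+e)$ and use $|\log(1+e)|\le2|e|$.
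\end{proof}

The next lemma is a two-sided version of the selection argument of Pliss
\cite{P}.

\begin{lemma}\label{times}
For every $\epsilon>0$ there are $C$ and infinitely many $n$ such that, for all
$0\le k<n$,
\[
\Big|\log\Big|\frac{D_n}{D_k}\Big|-\chi(n-k)\Big|\le C+\epsilon(n-k),
\qquad
\big|\log|c_{k+1}|\big|\le C+\epsilon(n-k).
\]
\end{lemma}

\begin{proof}
Let $\psi=\log|Df|-\chi$, so that $\int\psi\,d\mu=0$. The function
$\psi_T=\max\{\psi,-T\}$ is continuous. Choose $T$ with
$\int(\psi_T-\psi)\,d\mu<\epsilon/4$. By the mean ergodic theorem there is $L$
such that
\[
\bar\psi=\frac1L\sum_{i<L}\psi_T\circ f^i
\quad\text{satisfies}\quad\int|\bar\psi|\,d\mu<\frac\epsilon2 .
\]
We have $\psi_T-\bar\psi=u-u\circ f$, where
$u=\sum_{i<L}(1-\frac{i+1}L)\psi_T\circ f^i$ is continuous. Hence
\begin{equation}\label{cob}
|\psi-u+u\circ f|\le E:=|\bar\psi|+(\psi_T-\psi).
\end{equation}
The function $E+\psi$ is continuous. So by G2 and G3 the averages of $E$ along
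the critical orbit converge to $\int E\,d\mu<\epsilon$. Therefore
$\epsilon n-\sum_{i=1}^nE(c_i)$ tends to $+\infty$, and for infinitely many $n$
it is at least as large as all its previous values. For such $n$,
\[
\sum_{i=k+1}^nE(c_i)\le\epsilon(n-k)\qquad(0\le k<n).
\]
Summing \eqref{cob} over $c_{k+1},\dots,c_n$ gives the first estimate. Since
$E\ge0$, evaluating \eqref{cob} at $c_{k+1}$ gives the second.
\end{proof}

\section{The chain rule: Proof of Theorem \ref{chain}}

Since $\eta<1$, we can choose $\epsilon>0$ with
\begin{equation}\label{eps}
\eta(\chi+\epsilon)<\chi-2\epsilon .
\end{equation}
Let $n$ run over the times given by Lemma \ref{times}. The constants $C$ below
do not depend on $n$. For $k\le n$, summing a geometric series gives
\begin{equation}\label{back}
\Theta_k\le C|D_n|\sum_{i<k}e^{-(\chi-2\epsilon)(n-i)}
\le C|D_n|e^{-(\chi-2\epsilon)(n-k)}.
\end{equation}
With \eqref{thetalow}, this shows that $1/C\le r_n|D_n|\le C$.

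For complex $\zeta$ with $|\zeta|<1$, put $s=t+r_n\zeta$ and define
\[
X_n(\zeta)=c_{n+1}(s),\qquad g_n(\zeta)=e^{-\eta\ell_n(s)},
\]
\[
H_n(\zeta)=\sum_{k<n}\sg{D_n/D_k}^{\eta}\big(e^{-\eta\ell_k(s)}-1\big).
\]
These functions are holomorphic, and real for real $\zeta$. If $s\in\Omega$,
then \eqref{split}, applied to $s$ and to $t$, becomes
\begin{equation}\label{exact}
\mathcal D_n^\eta(\zeta)+\alpha_t(c_{n+1})
=g_n(\zeta)\,\alpha_s(X_n(\zeta))+H_n(\zeta).
\end{equation}

\medskip\noindent\emph{Step 1. The analytic terms converge.}
We have $e^{-1/2}\le|g_n|\le e^{1/2}$. By Lemmas \ref{dist} and \ref{times},
together with \eqref{thetalow}, \eqref{back} and \eqref{eps},
\[
|H_n|\le C\sum_{k<n}\Big|\frac{D_n}{D_k}\Big|^\eta\frac{\Theta_k}{\Theta_n}
\le C\sum_{j\ge1}e^{(\eta(\chi+\epsilon)-\chi+2\epsilon)j}<\infty .
\]
By \eqref{deriv},
\[
X_n'(\zeta)=r_nD_n\,e^{\ell_n(s)}\sum_{i\le n}\frac{e^{-\ell_i(s)}}{D_i}.
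\]
By Lemma \ref{dist} and dominated convergence, the last sum tends to $\J_1(t)$
uniformly in $\zeta$. So G4 gives $1/C\le|X_n'|\le C$ for large $n$. Also
$X_n(0)=c_{n+1}\in A_t$.

By Montel's theorem there is a subsequence $\mathcal N$ along which
$X_n,g_n,H_n$ converge locally uniformly to functions $X,g,H$. The functions
$X'$ and $g$ have no zeros, and $X(0)\in A_t$. Since $A_t$ is a finite union of
intervals, there is a compact interval $U\subset(-1,1)$ with
$X(U)\subset\operatorname{int}A_t$. Then $X_n(U)\subset A_t$ for large
$n\in\mathcal N$.

\medskip\noindent\emph{Step 2. Freezing the parameter.}
Let $N=\lfloor\chi n/(4\log4)\rfloor$ and
$\alpha^{N}_t(x)=\sum_{k<N}\sg{Df_t^k(x)}^{-\eta}$. We claim that
\begin{equation}\label{freeze}
\alpha_s(X_n(\zeta))-\alpha_t^N(X_n(\zeta))\longrightarrow0,
\end{equation}
uniformly over those $\zeta\in U$ for which $s\in\Omega$.

Let $x=X_n(\zeta)$. Then $f_s^k(x)=c_{n+1+k}(s)$ and
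$Df_s^k(x)=D_{n+k}(s)/D_n(s)$. By \eqref{unif},
\[
\sum_{k\ge N}|Df_s^k(x)|^{-\eta}\le Ce^{\eta(\delta n-\chi_0N/2)},
\]
which tends to zero if $\delta$ is small enough.

Now let $k<N$. The orbits of $x$ under $f_s$ and $f_t$ stay in $[-2,2]$. By
induction on $k$ and \eqref{theta},
\[
|f_s^k(x)-f_t^k(x)|\le4^kr_n\le e^{-\chi n/2}
\]
for large $n$. By \eqref{unif} we have $|f_s^k(x)|\ge e^{-o(n)}$, so
\[
\frac{Df_t^k(x)}{Df_s^k(x)}=1+O(e^{-\chi n/3}).
\]
Again by \eqref{unif}, $\sum_k|Df_s^k(x)|^{-\eta}\le e^{o(n)}$. So the first $N$
terms of $\alpha_s(x)$ add up to $\alpha_t^N(x)+O(e^{-\chi n/4})$. This proves
\eqref{freeze}.

\medskip\noindent\emph{Step 3. Passing to the limit.}
The partial sums $\alpha_t^N$ converge to $\alpha_t$ in measure on $A_t$, and
the maps $X_n$ are uniformly bi-Lipschitz on $U$. So
$\alpha_t^N\circ X_n-\alpha_t\circ X_n\to0$ in measure on $U$.

By Lusin's theorem, $\alpha_t$ agrees with a continuous function outside a set
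of arbitrarily small measure. The preimages of that set under $X_n$ and $X$ are
uniformly small, so $\alpha_t\circ X_n\to\alpha_t\circ X$ in measure on $U$.

Finally, since $t$ is a density point of $\Omega$, the measure of the set of
$\zeta$ with $s\notin\Omega$ tends to zero. The theorem follows from
\eqref{exact} and \eqref{freeze}. \qed

\section{No regular solutions: Proof of Theorem \ref{rigid}}

Let $\mathcal A$ be the open set of points of $\operatorname{int}A_t$ near
which $\alpha=\alpha_t$ coincides almost everywhere with a real analytic
function. Suppose that $\mathcal A$ is not empty.

If $x\in\mathcal A$ and $x\ne0$, then $f$ is a diffeomorphism near $x$, and
\eqref{tce} shows that $f(x)\in\mathcal A$. By G1, some point of $\mathcal A$
has an orbit that hits $0$. Following it up to the first hit, we get
$0\in\mathcal A$. So $\alpha=u$ almost everywhere on an interval
$(-\delta,\delta)\subset A_t$, where $u$ is real analytic.

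By G2 there is $k\ge1$ with $|c_k|<\delta$. Since $D_{k-1}\ne0$, the function
\begin{equation}\label{w}
w(y)=\sum_{i<k-1}\sg{Df^i(y)}^{-\eta}+\sg{Df^{k-1}(y)}^{-\eta}\,u(f^{k-1}(y))
\end{equation}
is real analytic in a two-sided neighborhood of $c_1=t$. By \eqref{alpha}, it
equals $\alpha$ almost everywhere in a left neighborhood of $t$. So \eqref{tce}
and continuity give
\[
u(x)-1=\sg{-2x}^{-\eta}\,w(t-x^2)
\]
for all small $x\ne0$.

If $w$ is not identically zero, the right hand side has order $2j-\eta$ at
$x=0$, for some integer $j\geq 0$. This is impossible, since the left hand side
is analytic and $\eta$ is not an integer. So $w\equiv0$ and $u\equiv1$, and
\eqref{w} becomes
\[
1+\sum_{i=1}^{k-1}\sg{Df^i(y)}^{-\eta}=0
\]
for $y$ near $t$. Near $t$, each term of the sum is a branch of
$\pm(\pm Df^i(y))^{-\eta}$, and $Df^i$ is a nonconstant polynomial. Continue
this identity analytically along a path to infinity in $\mathbb C$ that avoids
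the zeros of these polynomials. Every term of the sum tends to zero, so $1=0$,
a contradiction. \qed

\section{The dichotomy: Proof of Theorem \ref{typ}}

Almost every $t\in\CE$ is a density point of a uniform set $\Omega$ that
contains it. Fix such $t$ and $\Omega$.

\begin{proof}[Proof of item A]
Given $s\in\Omega$ close to $t$, choose $n$ with $r_{n+1}<|s-t|\le r_n$. By
\eqref{theta}, $|s-t|=e^{-\chi n+o(n)}$. By Lemma \ref{dist}, G3 and $\eta<1$,
\[
\sum_{k<n}\big|\sg{D_k(s)}^{-\eta}-\sg{D_k}^{-\eta}\big|
\le C\sum_{k<n}|D_k|^{-\eta}\frac{\Theta_k}{\Theta_n}
\le e^{-\eta\chi n+o(n)}.
\]
By \eqref{unif} and Lemma \ref{dist},
\[
\sum_{k\ge n}|D_k(s)|^{-\eta}\le|D_n(s)|^{-\eta}e^{o(n)}
\le e^{-\eta\chi n+o(n)},
\]
and the same bound holds at $t$. So
$|\J_\eta(s)-\J_\eta(t)|\le|s-t|^{\eta-o(1)}$ as $s\to t$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of item B]
Suppose that the set in item B has density zero at $t$ for every $\kappa>0$. By
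\eqref{thetalow}, $r_n|D_n|$ is bounded, so $\mathcal D_n^\eta\to0$ in measure.
By Theorem \ref{chain}, the constants $\alpha_t(c_{n+1})$, $n\in\mathcal N$,
then converge in measure on $U$ to $g\cdot\alpha_t\circ X+H$. So this function
is almost everywhere equal to a constant $b$, and
\[
\alpha_t=\frac{b-H}{g}\circ X^{-1}
\]
almost everywhere on $X(U)$. This contradicts Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of item C]
The function $\J_\eta$ is Borel on $\CE$. Item B fails at every point of a
level set that is a density point of that set. By the Lebesgue density theorem,
the level set has measure zero.
\end{proof}

\section{Preperiodic critical orbits: Proof of Theorem \ref{MT}}

Let $t\in(1,2)$ be Misiurewicz--Thurston, and let $m$ be the smallest integer
such that $c_{m+1}$ is periodic. Denote the period by $p$. Let
$(\tilde c_j)_{j\in\mathbb Z}$ be the $p$-periodic orbit with $\tilde c_j=c_j$
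for $j>m$. The cycle is repelling, so it does not contain $0$, and hence it
does not contain $c_1$. So $m\ge1$. The points $c_m$ and $\tilde c_m$ are
distinct and have the same image, so
\[
\tilde c_m=-c_m .
\]
The critical orbit lies in $[t-t^2,t]$. This interval does not contain $-t$,
because $t<2$. Hence
\begin{equation}\label{m2}
m\ge2 .
\end{equation}
This is the only place where we use $t\ne2$.

\subsection{Matching two solutions}
Let $\beta_j=\sg{-2c_j}^{1/2}$ and $\tilde\beta_j=\sg{-2\tilde c_j}^{1/2}$.
Define
\[
u_1=1,\qquad u_{j+1}=1+\beta_ju_j .
\]
By induction,
\[
\sum_{k<j}\sg{D_k}^{-1/2}=\frac{u_j}{\beta_1\cdots\beta_{j-1}}.
\]
Let $\Lambda=\tilde\beta_1\cdots\tilde\beta_p$, so that $|\Lambda|>1$. The
recursion $\tilde u_{j+1}=1+\tilde\beta_j\tilde u_j$ has the $p$-periodic
solution
\begin{equation}\label{per}
\tilde u_j=\frac1{1-\Lambda}\sum_{i=0}^{p-1}
\tilde\beta_{j-1}\tilde\beta_{j-2}\cdots\tilde\beta_{j-i},
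\end{equation}
where the term $i=0$ is $1$. We have $\tilde\beta_m=-\beta_m$, and
$\tilde\beta_j=\beta_j$ for $j>m$. So, for $j>m$,
\[
u_j-\tilde u_j=\beta_m\cdots\beta_{j-1}(u_m+\tilde u_m).
\]
The sequence $\tilde u_j$ is bounded and $|\beta_1\cdots\beta_{j-1}|\to\infty$.
Letting $j\to\infty$, we obtain
\begin{equation}\label{match}
\J_{1/2}(t)=\frac{u_m+\tilde u_m}{\beta_1\cdots\beta_{m-1}}.
\end{equation}

\subsection{Valuations along the critical orbit}
The polynomial $c_j(s)$ has integer coefficients, degree $2^{j-1}$ and leading
coefficient $\pm1$. Since $c_{m+p}(t)+c_m(t)=0$, the number $t$ is an algebraic
integer. So are all $c_j$ and $\tilde c_j$. Fix a valuation $\nu$ on
$\overline{\mathbb Q}\subset\mathbb C$ that extends the $2$-adic one, with
$\nu(2)=1$. The following bound is close to those in \cite{Go}. We include the
short proof.

\begin{lemma}\label{val}
We have $\nu(c_m)<1$.
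\end{lemma}

\begin{proof}
Let $x,y$ be algebraic integers and $d=\nu(x-y)$. From
$f(x)-f(y)=-(x-y)\big((x-y)+2y\big)$ we get
\begin{itemize}
\item[(a)] if $d=0$, then $\nu(f(x)-f(y))=0$;
\item[(b)] if $d>0$, then $\nu(f(x)-f(y))\ge d+\min\{1,d\}$.
\end{itemize}
Suppose that $e=\nu(c_m)\ge1$. Note that $e$ is finite and that
$\nu(c_m-\tilde c_m)=e+1>0$. By (a), $\nu(c_0-\tilde c_0)>0$. As $c_0=0$, this
means $\nu(\tilde c_0)>0$. So the periodic points $\tilde c_0$ and $\tilde c_m$
satisfy $\nu(\tilde c_0-\tilde c_m)>0$. If they were distinct, (b) would make
this valuation increase strictly over a full period. So
$\tilde c_0=\tilde c_m$, and $\nu(c_0-\tilde c_0)=e\ge1$.

Applying (b) $m$ times gives $e+1=\nu(c_m-\tilde c_m)\ge e+m$. This contradicts
\eqref{m2}.
\end{proof}

\subsection{End of the proof}
We have $\beta_j^4=4c_j^2$ and $\tilde\beta_j^4=4\tilde c_j^2$. So these numbers
are algebraic and have valuation at least $1/2$. In particular
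$\nu(1-\Lambda)=0$. By \eqref{per} and the two recursions, all $u_j$ and
$\tilde u_j$ have nonnegative valuation, and
\[
\nu(u_j-1)\ge\tfrac12,\qquad\nu(\tilde u_j-1)\ge\tfrac12 .
\]
By \eqref{m2} we can put $\beta=\beta_{m-1}$ and
$\tilde\beta=\tilde\beta_{m-1}$, and write
\[
u_m+\tilde u_m=(\beta+\tilde\beta)
+\big[\,2+\beta(u_{m-1}-1)+\tilde\beta(\tilde u_{m-1}-1)\,\big].
\]
The expression in brackets has valuation at least $1$.

Suppose that $\J_{1/2}(t)=0$. By \eqref{match}, $\nu(\beta+\tilde\beta)\ge1$.
Every fourth root of unity $\omega$ satisfies $\nu(\omega-1)\ge1/2$, so
\[
\nu(\beta+\omega\tilde\beta)
=\nu\big((\beta+\tilde\beta)+(\omega-1)\tilde\beta\big)\ge1 .
\]
Multiplying over the four roots gives $\nu(\beta^4-\tilde\beta^4)\ge4$. On the
other hand,
\[
\beta^4-\tilde\beta^4=4(c_{m-1}^2-\tilde c_{m-1}^2)=4(\tilde c_m-c_m)=-8c_m .
\]
So $\nu(c_m)\ge1$, which contradicts Lemma \ref{val}. \qed

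\end{document}
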